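# One Policy Regime Is Generically Enough: Lucas Critique Compliant Identification in Nonlinear Economies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study determinate, forward-looking, nonlinear rational expectations economies with small bounded shocks. We prove that the data generated under a single policy rule generically determine the structural equations of the private sector, and hence its response to every other rule. The econometrician observes one policy shock and needs neither news shocks nor exclusion restrictions. Candidate equations are finite formulas drawn from an arbitrary countable dictionary. The decision rules, which depend on policy, turn out to satisfy no such formula, so the only candidates that fit the data are the policy-invariant ones. For Euler equations the result allows arbitrary serial correlation in the private shocks and yields a root-$T$ estimator.

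## 1 Introduction

> *"[...] there is some hope that the resulting structural changes can be forecast on the basis of estimation from past data of $\theta(\lambda)$."*
>
> — Lucas (1976), page 41.

Lucas (1976) asked econometricians to estimate the map $\theta(\lambda)$ from policy rules to private decision rules. Bormetti and Corsi (2021) take up this program with an observation-driven structural VAR (SVAR), whose coefficients react to the structural shocks. Their proposal rests on the premise that a nonlinear reduced form, observed under the prevailing policy, contains enough information to evaluate other policies. Whether it does is an identification question, which they leave open.

For linear economies the answer is negative. Different structures can agree under one rule and disagree under another (Sargent, 1976; Sims, 1980; Beyer and Farmer, 2008; Al-Sadoon and Zwiernik, 2019). Two main remedies have been developed. The first supplies more shocks: McKay and Wolf (2023) construct counterfactuals in linearized models from the effects of contemporaneous and news shocks to policy at all horizons (see also Barnichon and Mesters, 2023; Wang, 2024). The second supplies more theory: Beraja (2023) imposes restrictions on each linear equation, which must also satisfy a rank condition (Keränen, 2026). One can instead feed a sequence of shocks into a fixed reduced form, but this is credible only for interventions too modest to change beliefs about the rule (Leeper and Zha, 2003).

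We show that the observational equivalence of the linear theory is exceptional. Take any determinate analytic economy in which all equations are forward-looking and policy reaches every unstable mode. For almost every persistence and curvature of one policy shock, the following results hold.

* Among finite formulas in Euler form, the only moment conditions orthogonal to the policy shock are linear combinations of the true structural equations (Theorem 1). The private shocks may have any serial correlation and may be anticipated. The equations, and therefore $\theta(\lambda)$, are identified, and they can be estimated by a singular value decomposition.
* Without the Euler form, i.i.d. private shocks with rectangular support and an asymmetric policy shock identify each equation up to order and scale (Theorem 2).

The same conclusions hold with a linear AR(1) policy shock, for almost every value of the second derivatives of the structural equations.

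In a linear model, structural equations and decision rules are both linear, so they can be mixed without leaving the class of models. In a nonlinear model they are different kinds of functions. The Taylor coefficients of a decision rule contain the denominators $\rho^m-\mu$ for unboundedly many $m$, where $\rho$ is the persistence of the shock and $\mu$ is an unstable root. A formula involves only finitely many constants, and cannot produce all these denominators. Our main technical step shows that this rules out every implicit formula as well, including those that involve risk corrections.

Several ingredients have antecedents. Policy shocks are used as instruments for linear macroeconomic equations by Barnichon and Mesters (2020). Identification through nonlinearity is studied by Brown (1983) and McManus (1992). Mutschler (2015) gives rank criteria for local identification at higher orders within a given DSGE model. Duffy and Mavroeidis (2026) identify nonlinear SVARs up to a rotation; their equations contain no expectations, and policy invariance is not their concern. On the mathematical side, the use of resonances to exclude relations goes back to Poincaré (1892), and counting denominators goes back to Eisenstein's theorem on algebraic series. Transcendence results for linear difference equations are given by Adamczewski et al. (2021). To our knowledge, no earlier result identifies nonlinear expectational equations of unknown form from a single regime.

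Section 2 describes the setting, Section 3 states the results and their limits, and Section 4 works out two examples. The main proofs are in the appendices.

## 2 The Macroeconometric Setting

Let $x_t\in\mathbb R^n$ collect the private sector's variables, and let $i_t\in\mathbb R$ be the policy instrument. Put
$$y_t=(x_t,i_t),\qquad k_t=(y_{t-1},\dots,y_{t-p}),\qquad z_t=(k_t,y_t),$$
where $p\ge0$ is any upper bound on the lags of the models considered. The economy is
$$\mathbb E_t\,F(z_t,x_{t+1})=\tau u_t,\tag{1}$$
$$i_t=R(k_t,x_t)+\nu(w_t),\qquad w_t=\rho w_{t-1}+\sigma\varepsilon_t.\tag{2}$$
The map $F$ takes values in $\mathbb R^n$ and is real analytic on an open box $\mathcal D$ around the origin. The rule $R$ is real analytic near the origin. Both vanish at the origin, and $|\rho|<1$. We set $\nu(w)=(e^{cw}-1)/c$, with $\nu(w)=w$ if $c=0$. The policy disturbance is thus an AR(1) process in levels if $c=0$, and in logarithms otherwise.

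The policy innovations $\varepsilon_t$ are i.i.d. and bounded, with a density, mean zero and variance one. The private shock $u_t$ is bounded and has mean zero. It is a fixed function of the history of a stationary ergodic process of signals, which is independent of the policy innovations. We write $\mathcal G_t$ for the $\sigma$-field of the signals up to $t$. The expectation $\mathbb E_t$ conditions on $\mathcal F_t=\mathcal G_t\vee\sigma(\varepsilon_s:s\le t)$. The econometrician observes $(y_t,\varepsilon_t)$.

In Lucas's notation, $\lambda$ is the policy (2) and $\theta(\lambda)$ is the decision rule that solves (1) under it. A change of policy leaves $F$ and the private shocks unchanged. We say that $F$ is in *Euler form* if
$$F(z,x_+)=a(z)-b(x_+),$$
and we then normalize $a(0)=b(0)=0$.

**Assumption 1 (determinacy).** The matrix $F_+=\partial F/\partial x_+$ is invertible at the origin. Write the linearization of the deterministic system as $(k_+,x_+)=M(k,x)+Nw$. Exactly $n$ eigenvalues of $M$ lie outside the unit circle and the others lie strictly inside. The stable subspace has the form $\{x=Hk\}$.

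**Assumption 2 (relevance).** The unstable eigenvalues $\mu_1,\dots,\mu_n$ are distinct, and $\ell N\neq0$ for each corresponding left eigenvector $\ell$.

These assumptions concern first derivatives only. The first is the condition of Blanchard and Kahn (1980), together with the requirement that all equations be forward-looking. It gives a unique small stationary equilibrium for $0<\sigma,\tau<\delta_0$, for some $\delta_0>0$ (Appendix A). All results concern this exact equilibrium.

**Assumption 3 (generic regime).** One of the following holds.

(a) The numbers $c$ and $\rho$ are algebraically independent over the field generated by the Taylor coefficients of $F$ and $R$ at the origin.

(b) $F=F_0+q(z)$, where $q$ is a vector of quadratic forms. The number $\rho$ and the coefficients of $q$ are algebraically independent over the field generated by $c$ and the Taylor coefficients of $F_0$ and $R$.

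Both fields are countable. Hence (a) holds for *every* economy and rule and almost every $(c,\rho)$. Condition (b) allows $c=0$, and holds for almost every $(q,\rho)$.

We next make precise what a finite formula is.

**Definition.** An analytic function is *finitary* at a point if its Taylor coefficients there lie in $\mathbb Q[t_1,\dots,t_J]$ for finitely many real numbers $t_1,\dots,t_J$.

Polynomials, exponentials, logarithms, real powers and the normal distribution function are finitary wherever they are analytic. The property is preserved by arithmetic, composition, differentiation and nonsingular implicit solution. Every expression built from these operations is therefore finitary at its regular points, whatever real constants it contains.

The econometrician considers a class $\mathcal C$ of scalar functions $G(z,x_+)$ of one of two types.

* **Dictionary class.** $\mathcal C$ consists of all finite real linear combinations of a countable list of functions that are analytic on $\mathcal D$ and finitary at the origin. For example, the list may contain all monomials, and also the exponentials of all linear forms with rational coefficients.
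* **Parametric class.** $\mathcal C=\{G(\cdot\,;\vartheta):\vartheta\in\Theta\}$, where $\Theta$ is a compact subset of an open set $\Omega\subset\mathbb R^J$. The function $G$ is analytic on $\mathcal D\times\Omega$ and finitary at each point $(0,\vartheta)$. This covers unknown real exponents.

We say that a statement holds *for admissible shock sizes* in the following sense. For a dictionary class, it holds for Lebesgue-almost every $(\sigma,\tau)\in(0,\delta_0)^2$. For a parametric class, there is $\delta>0$ such that it holds whenever $0<\sigma<\delta$ and $0<\tau<\delta\sigma$.

## 3 Identification from a Single Regime

The structural equations are orthogonal to the policy innovations. Our main theorem says that they are the only candidates with this property.

**Theorem 1.** *Let Assumptions 1–3 hold. Suppose that $F$ and the members of $\mathcal C$ are in Euler form, and that $a'(0)$ has rank $n$. For admissible shock sizes, a function $G\in\mathcal C$ satisfies*
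$$\mathbb E\big[G(z_t,x_{t+1})\mid\varepsilon_t,\dots,\varepsilon_{t-p}\big]=0\quad\text{a.s.}\tag{3}$$
*if and only if $G=\ell F$ on $\mathcal D$ for a constant row vector $\ell$.*

*Proof.* See Appendix C. ∎

Any current or lagged variable may enter any equation. The econometrician need not know the rule $R$ or the dynamics of $u_t$. The theorem also does not assume that the true equations belong to $\mathcal C$. Under a misspecified class, it is still the case that only structural relations satisfy (3).

**Corollary 1 (identification of $\theta(\lambda)$).** *In the setting of Theorem 1, consider a rival economy $\mathbb E_tF^*(z_t,x_{t+1})=u_t^*$. Suppose that the components of $F^*$ belong to $\mathcal C$, that $F^*_+(0)$ is invertible, and that $u^*$ has mean zero and is independent of the policy innovations. If the rival generates the same law of $(y_t,\varepsilon_t)_{t\in\mathbb Z}$, then $F^*=AF$ for a constant invertible matrix $A$. With $u^*_t=\tau Au_t$, the two economies then have the same equilibria in $\mathcal D$ under every policy rule.*

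*Proof.* Each component of $F^*$ satisfies (3), so $F^*=AF$. The matrix $A$ is invertible because $F^*_+(0)$ is. Multiplying (1) by $A$ does not change its solutions, whatever process the instrument follows. ∎

The new rule may be far from (2), and may be nonsmooth, like a rule with a lower bound. Risk corrections are included, because the equations are recovered exactly.

Unconditional counterfactual moments also require the law of the private shocks. Suppose that, in both economies, the agents' information is generated by the history of the shocks and equally by the history of the observables. This is the usual invertibility condition. Then $u^*_t$ is the expectation of $AF(z_t,x_{t+1})$ given the observed history, so the process $u^*$ has the law of $\tau Au$.

The identification is constructive. Let $\mathbf G$ be a column of linearly independent dictionary functions whose span contains the components of $F$. Let $\mathcal N$ be the $n$-dimensional space of coefficient vectors of the functions $\ell F$. Let $Z_t$ list the monomials of degree at most $m_0$ in $\varepsilon_t,\dots,\varepsilon_{t-p}$, and put
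$$\widehat W=\frac1T\sum_{t=1}^TZ_t\,\mathbf G(z_t,x_{t+1})^\top .$$

**Corollary 2 (estimation).** *In the setting of Theorem 1, suppose that the autocovariances of $u_t$ are absolutely summable. For every sufficiently large fixed $m_0$, the right singular vectors of $\widehat W$ with the $n$ smallest singular values span a space at distance $O_p(T^{-1/2})$ from $\mathcal N$.*

*Proof.* See Appendix D. ∎

For a fixed finite dictionary, identification is thus a rank condition on $\mathbb E\widehat W$. This matrix varies continuously with $(c,\rho,\sigma,\tau)$, so the condition persists on an open set, which includes rational parameter values.

The Euler form can be dispensed with. We use instead assumptions close to those of non-Gaussian SVARs (Gouriéroux et al., 2017).

**Assumption 4.** The $u_t$ are i.i.d. and generate $\mathcal G_t$. They have a density, and their support is a box, that is, a product of compact intervals. Moreover, $\mathbb E\varepsilon_t^j\ne0$ for all $j\ge2$.

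The support condition holds if the components of $u_t$ are independent and each is supported on an interval. The moment condition is a form of asymmetry, since it is automatic for even $j$.

**Theorem 2.** *Let Assumptions 1–4 hold, with $F$ of general form. For admissible shock sizes the following is true. Consider a rival economy $\mathbb E_tF^*(z_t,x_{t+1})=u_t^*$ with components in $\mathcal C$. Let its shocks be i.i.d., with mean zero and a box as support, and independent of the policy innovations. Suppose that under (2) it has a stationary equilibrium $x_t=h^*(k_t,w_t,u_t^*)$, adapted to its shocks, with $h^*$ continuously differentiable and with the true law of $(y_t,w_t)_{t\in\mathbb Z}$. Then*
$$F^*=AF,\qquad u_t^*\overset{d}{=}\tau Au_t,$$
*where $A$ is the product of a permutation matrix and an invertible diagonal matrix. In particular, the two economies have the same equilibrium laws in $\mathcal D$ under every policy rule.*

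*Proof.* See Appendix E. ∎

Three of the hypotheses cannot simply be removed. To see this, take i.i.d. private shocks with a density.

*Some restriction on functional form is necessary.* The function $\Pi(z)=\mathbb E[x_{t+1}\mid z_t=z]$ is analytic near the origin. For any matrix $C\neq0$, the equations
$$F(z,x_+)+C\big(x_+-\Pi(z)\big)\tag{4}$$
have the same equilibrium under (2), with the same shocks. They are not of the form $AF$. Otherwise, applying $\mathbb E_t$ would give $(A-I)u_t=0$, hence $A=I$ and $C=0$. So the structure is never identified among all analytic functions. Since polynomials approximate $\Pi$, we make no claim that identification is uniform in the size of the dictionary.

*Some nonlinearity is necessary.* If $F$ and $R$ are linear and $c=0$, then $\Pi$ is linear, and (4) is a linear rival. This is the classical observational equivalence.

*Invertibility of $F_+$ matters.* Let
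$$x_{1t}=\beta\mathbb E_tx_{1,t+1}+i_t+\tau u_{1t},\qquad x_{2t}=\tau u_{2t},\qquad i_t=\phi x_{2t}+\nu(w_t),$$
with $0<\beta<1$ and $u_{1t}$ independent of $u_{2t}$. Then $\mathbb E_t[x_{1,t+1}x_{2,t+1}]=\phi\tau^2\operatorname{Var}u_{2t}$. Add to the first equation the product $x_{1,t+1}x_{2,t+1}$ minus this constant. The equilibrium is unchanged under the prevailing $\phi$, but changes under any other value.

## 4 Analytical illustration

### 4.1 One equation

Let $x_t=\beta\mathbb E_tx_{t+1}+\kappa i_t+\tau u_t$ and $i_t=\nu(w_t)$, with $0<\beta<1$ and $\kappa\ne0$. At $\sigma=\tau=0$ the decision rule is
$$h(w)=\kappa\sum_{m\ge1}\frac{c^{m-1}w^m}{m!\,(1-\beta\rho^m)}.$$
If $c=0$, only $\kappa/(1-\beta\rho)$ is visible. The response $\kappa/(1-\beta\tilde\rho)$ under a new persistence $\tilde\rho$ is then not identified. Simulating more persistent shocks through the old decision rule does not help, since it keeps the old slope.

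If $c\neq0$, the term of order $m$ acts like the response to a shock of persistence $\rho^m$. One regime then contains infinitely many experiments. The denominators vanish when $\rho^m=1/\beta$, which is when $w_t^m$ is an intrinsic bubble of the deterministic model, in the sense of Froot and Obstfeld (1991). These values of $\rho$ lie outside the stationary range, but they constrain the algebraic form of $h$ inside it.

### 4.2 Inflation, activity and the interest rate

Let $g_t$ be log output and $\pi_t$ log inflation, and put $P_t=(e^{\pi_t}-1)e^{\pi_t+(1-\gamma)g_t}$. A nonlinear New Keynesian model with quadratic price adjustment costs is
$$e^{-\gamma g_t-i_t}-\mathbb E_te^{-\gamma g_{t+1}-\pi_{t+1}}=\tau u_{1t},$$
$$P_t-\kappa e^{(1-\gamma)g_t}\big(e^{(\gamma+\varphi)g_t}-1\big)-\beta\mathbb E_tP_{t+1}=\tau u_{2t},$$
with $i_t=\phi\pi_t+\nu(w_t)$. Here $\gamma,\kappa,\varphi>0$ and $0<\beta<1$. The model is in Euler form, $a'(0)$ has rank two, and $b'(0)$ is invertible.

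With $\tilde\kappa=\kappa(\gamma+\varphi)$ and $p=0$, the characteristic polynomial of $M$ is
$$\mu^2-\Big(1+\frac1\beta+\frac{\tilde\kappa}{\beta\gamma}\Big)\mu+\frac1\beta\Big(1+\frac{\tilde\kappa\phi}{\gamma}\Big).$$
If $\phi>1$, both roots are unstable, and they are distinct for all but one value of $\phi$. In the coordinates $(g,\pi)$ we have $N=(1/\gamma,0)^\top$, and the second entry of $MN$ is $-\tilde\kappa/(\beta\gamma)\neq0$. So Assumptions 1 and 2 hold. A larger $p$ only adds zero eigenvalues.

Theorem 1 therefore applies for almost every $(c,\rho)$. Suppose that the dictionary contains the terms above, together with any terms in Euler form representing habits, indexation, a cost channel or other discounting. The monetary shock alone selects the span of the two true equations.

## 5 Conclusions

The premise of Bormetti and Corsi (2021) is generically correct for the economies studied here: a nonlinear reduced form observed under one rule determines Lucas's function. The function is recovered by finding the formulas that the reduced form satisfies and solving them again under the new rule.

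Our results assume small bounded shocks, additive private disturbances, an observed policy innovation, and equations that are all forward-looking and contain no lead of the instrument. For classes with unknown nonlinear parameters, they also require private shocks that are small relative to the policy shock. Extending them to large shocks, and quantifying how the strength of identification declines as the dictionary grows, remain open problems.

## References

Adamczewski, B., T. Dreyfus, and C. Hardouin (2021). Hypertranscendence and linear difference equations. *Journal of the American Mathematical Society* 34, 475–503.

Al-Sadoon, M. M. and P. Zwiernik (2019). The identification problem for linear rational expectations models. arXiv:1908.09617.

Barnichon, R. and G. Mesters (2020). Identifying modern macro equations with old shocks. *Quarterly Journal of Economics* 135, 2255–2298.

Barnichon, R. and G. Mesters (2023). A sufficient statistics approach for macro policy. *American Economic Review* 113, 2809–2845.

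Beraja, M. (2023). A semistructural methodology for policy counterfactuals. *Journal of Political Economy* 131, 190–201.

Beyer, A. and R. E. A. Farmer (2008). What we don't know about the monetary transmission mechanism and why we don't know it. *Macroeconomic Dynamics* 12(S1), 60–74.

Blanchard, O. J. and C. M. Kahn (1980). The solution of linear difference models under rational expectations. *Econometrica* 48, 1305–1311.

Bormetti, G. and F. Corsi (2021). A Lucas Critique compliant SVAR model with observation-driven time-varying parameters. arXiv:2107.05263.

Brown, B. W. (1983). The identification problem in systems nonlinear in the variables. *Econometrica* 51, 175–196.

Cruces, S. (2010). Bounded component analysis of linear mixtures: a criterion of minimum convex perimeter. *IEEE Transactions on Signal Processing* 58, 2141–2154.

Duffy, J. A. and S. Mavroeidis (2026). Identification in (endogenously) nonlinear SVARs is easier than you think. arXiv:2604.07718.

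Frisch, J. (1967). Points de platitude d'un morphisme d'espaces analytiques complexes. *Inventiones Mathematicae* 4, 118–138.

Froot, K. A. and M. Obstfeld (1991). Intrinsic bubbles: the case of stock prices. *American Economic Review* 81, 1189–1214.

Gouriéroux, C., A. Monfort, and J.-P. Renne (2017). Statistical inference for independent component analysis: application to structural VAR models. *Journal of Econometrics* 196, 111–126.

Keränen, H. (2026). A note on the identification step in "A semistructural methodology for policy counterfactuals". arXiv:2608.10596.

Leeper, E. M. and T. Zha (2003). Modest policy interventions. *Journal of Monetary Economics* 50, 1673–1700.

Łojasiewicz, S. (1965). *Ensembles semi-analytiques*. IHÉS lecture notes.

Lucas, R. E. (1976). Econometric policy evaluation: a critique. *Carnegie-Rochester Conference Series on Public Policy* 1, 19–46.

McKay, A. and C. K. Wolf (2023). What can time-series regressions tell us about policy counterfactuals? *Econometrica* 91, 1695–1725.

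McManus, D. A. (1992). How common is identification in parametric models? *Journal of Econometrics* 53, 5–23.

Mutschler, W. (2015). Identification of DSGE models: the effect of higher-order approximation and pruning. *Journal of Economic Dynamics and Control* 56, 34–54.

Poincaré, H. (1892). *Les méthodes nouvelles de la mécanique céleste*, Volume 1. Gauthier-Villars.

Sargent, T. J. (1976). The observational equivalence of natural and unnatural rate theories of macroeconomics. *Journal of Political Economy* 84, 631–640.

Sims, C. A. (1980). Macroeconomics and reality. *Econometrica* 48, 1–48.

Wang, E. (2024). Local projections identify the same policy counterfactuals as empirical and structural models. arXiv:2409.09577.

Woodford, M. (1986). Stationary sunspot equilibria: the case of small fluctuations around a deterministic steady state. Manuscript.

## Appendix A. The local equilibrium

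Let $x_+=f(z)$ be the local solution of $F(z,x_+)=0$, and put $\xi=x-Hk$. The deterministic system becomes
$$k_+=\Lambda k+\Gamma\xi+N_1w+\cdots,\qquad \xi_+=U\xi+N_2w+\cdots,\qquad w_+=\rho w,\tag{5}$$
where the dots denote terms of order at least two. The eigenvalues $\lambda_j$ of $\Lambda$ are stable, and those of $U$ are $\mu_1,\dots,\mu_n$. Assumption 2 says that $\ell N_2\neq0$ for each left eigenvector $\ell$ of $U$.

The following lemma uses the implicit function argument of Woodford (1986).

**Lemma 1.** *Under Assumption 1 there is $\delta_0>0$ such that the following hold for $|\sigma|,|\tau|<\delta_0$.*

(a) *There is a unique equilibrium in a fixed small ball of the supremum norm. It is stationary and ergodic, is analytic in $(\sigma,\tau)$ with values in $L^\infty$, and vanishes at $\sigma=\tau=0$. At $\tau=0$ it depends only on the policy innovations.*

(b) *It satisfies $x_t=h_t(k_t,w_t)$. Here $h_t(k,w;\sigma,\tau)$ is a power series converging in $L^\infty(\mathcal G_t)$ near the origin, and is nonrandom at $\tau=0$. From any small $\mathcal F_t$-measurable state, the choices $x_t=h_t(k_t,w_t)$ and $x_{t+1}=h_{t+1}(k_{t+1},\rho w_t+\sigma\varepsilon_{t+1})$ satisfy (1).*

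(c) *At $\sigma=\tau=0$, $h_t$ equals $h(k,w)=Hk+\eta(k,w)$, where $\partial_k\eta(0)=0$ and the graph $\xi=\eta(k,w)$ is invariant under (5).*

(d) *If the $u_t$ are i.i.d. with a density and generate $\mathcal G_t$, then $h_t(k,w)=\hat h(k,w,\tau u_t;\sigma,\tau)$. The function $\hat h$ is analytic, its derivative in the third argument is invertible, and $(k_t,w_t)$ has a density.*

*Proof.* Regard (1), (2) and the definition of $k_{t+1}$ as one equation for $(k_t,\xi_t)_{t\in\mathbb Z}$. We work in the Banach space of uniformly bounded sequences with $k_{t+1}$ and $\xi_t$ measurable for $\mathcal F_t$. The equation is analytic, because $L^\infty$ is a Banach algebra and $\mathbb E_t$ is a contraction. After an invertible linear recombination, its derivative at the origin is
$$(k,\xi)\mapsto\big(k_{t+1}-\Lambda k_t-\Gamma\xi_t,\ \mathbb E_t\xi_{t+1}-U\xi_t\big)_t .$$
This operator has a bounded inverse. One solves the second component forward with powers of $U^{-1}$, and then the first backward with powers of $\Lambda$.

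The analytic implicit function theorem now gives a unique small solution. By uniqueness it commutes with the time shift, so it is stationary and ergodic. At $\tau=0$ the problem can be solved on the filtration of the policy innovations alone. This proves (a).

Apply the same argument to the dates $t+j$, $j\ge0$, with a nonrandom initial state $(k,w)$ as a further parameter. Use the filtration generated by $\mathcal G_{t+j}$ and $\varepsilon_{t+1},\dots,\varepsilon_{t+j}$, and let $h_t$ be the resulting value of $x_t$. The solution is a power series with bounded coefficients, which are independent of the policy innovations up to $t$.

Conditional expectations at dates $t+j$ commute with multiplication by bounded $\mathcal F_t$-measurable variables. Substituting a small $\mathcal F_t$-measurable state in the series therefore gives a solution on the full filtration. Uniqueness at dates $t$ and $t+1$ gives (b). Setting $\sigma=\tau=0$ gives (c).

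For (d), treat $\tau u_t$ as one more parameter. The derivative of $\hat h$ in it at the origin is $-U^{-1}F_+^{-1}$. Given the earlier past, the map from $(\varepsilon_j,u_j)_{t-p\le j<t}$ and $\varepsilon_t$ to $(k_t,w_t)$ has a block triangular Jacobian with invertible diagonal blocks. So $(k_t,w_t)$ has a density. ∎

We shrink $\delta_0$ so that all states used below stay in a fixed small neighborhood of the origin, with closure in $\mathcal D$. This choice does not depend on $\mathcal C$.

## Appendix B. The decision rule satisfies no finitary relation

Under Assumption 3(a), put $\chi=c$. Under Assumption 3(b), let $\chi$ be the vector of coefficients of $q$. Let $K_0\subset\mathbb C$ be the algebraic closure of the field named in the relevant part of the assumption, and let $K\subset\mathbb C$ be the algebraic closure of $K_0(\chi)$.

The linear part of (5), its eigenvalues and its eigenvectors are defined over $K_0$. The Taylor coefficients of $F$, $R$ and $\nu$ lie in $K$. The number $\rho$ is transcendental over $K$, so we may treat it as an indeterminate. A power series is *$K$-finitary* if its coefficients lie in a finitely generated $K$-subalgebra of $\mathbb C$.

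Let $\omega=(w_{-p},\dots,w_0)$ be free variables. Start from $k_{-p}=0$, set $x_j=h(k_j,w_j)$, and obtain $i_j$ from the rule, for $-p\le j\le0$. Define
$$z(\omega)=z_0,\qquad B(\omega)=\partial_wh(k_1,\rho w_0).$$
Thus $B$ is the sensitivity of next period's decisions to next period's policy shock.

**Lemma 2.** *Let Assumptions 1–3 hold. Let $Q(z,B)$ be a polynomial in $B\in\mathbb C^n$ whose coefficients are $K$-finitary power series in $z$. If $Q(z(\omega),B(\omega))=0$ as a power series in $\omega$, then $Q=0$.*

*Proof.* **Step 1: the poles of the decision rule.** Let $\eta_m$ be the homogeneous part of $\eta$ of degree $m$. Invariance under (5) gives $\eta_1=(\rho-U)^{-1}N_2w$. Put
$$J(k,w)=(\Lambda k+\Gamma\eta_1+N_1w,\ \rho w).$$
Since $\partial_k\eta(0)=0$, the invariance equation in degree $m\geq2$ reads
$$\mathcal L_m\eta_m:=\eta_m\circ J-U\eta_m=\text{terms polynomial in }\rho,\ \chi\text{ and the coefficients of }\eta_1,\dots,\eta_{m-1}.$$
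The map $J$ is block triangular. Hence the eigenvalues of $\mathcal L_m$ are $\lambda^\alpha\rho^l-\mu_j$, where $\alpha$ is a multi-index and $|\alpha|+l=m$. Those with $l=0$ are nonzero constants. By induction, the coefficients of $\eta_m$ lie in $K_0(\rho)[\chi]$. They can have poles only where $\lambda^\alpha\rho^l=\mu_j$ for some $l\geq 1$ with $|\alpha|+l\le m$.

Fix an unstable eigenvalue $\mu$ with right eigenvector $v$, and let $m$ be prime. Call a root $\rho_0$ of $\rho_0^m=\mu$ *good* if
$$\lambda^\alpha\rho_0^l\neq\mu_j\qquad\text{for all }\alpha,\ j\text{ and }1\le l<m.$$
The number of roots that are not good is bounded independently of $m$. Indeed, an equality forces $|\lambda^\alpha|>1/|\mu|$, which leaves a fixed finite set of $\alpha$. Given $\alpha$ and $j$, the modulus determines $l$. Since $l$ is coprime to $m$, the values of $\rho_0^l$ and $\rho_0^m$ then determine $\rho_0$.

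At a good root, $\eta_1,\dots,\eta_{m-1}$ are regular and $\det\mathcal L_m$ has a simple zero. The kernel of $\mathcal L_m$ there is spanned by $w^mv$. Consequently $(\rho-\rho_0)\eta_m$ is regular at $\rho_0$, and
$$(\rho-\rho_0)\eta_m\big|_{\rho=\rho_0}=\gamma(\chi)\,w^mv,\qquad\gamma\in K_0[\chi].\tag{6}$$

**Step 2: the residues are nonzero.** Since $\chi$ is algebraically independent over $K_0$, it suffices to show that $\gamma$ is not the zero polynomial. Replacing $(k,\xi,w)$ by $\epsilon(k,\xi,w)$ and dividing the equations by $\epsilon$ replaces $\eta_m$ by $\epsilon^{m-1}\eta_m$.

In case (a), take $\epsilon=1/c$. The Taylor coefficients of the rescaled system are polynomials in $\epsilon$. At $\epsilon=0$, its equation for $\xi$ is
$$\xi_+=U\xi+N_2(e^w-1).$$
So the coefficient of $c^{m-1}$ in $\eta_m$ is $(\rho^m-U)^{-1}N_2w^m/m!$.

In case (b), let $R_1$ be the linear part of $R$. Restrict $q$ to the line
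$$q=-s\,F_+(0)\,\big(i-R_1(k,x)\big)(x-Hk),$$
and take $\epsilon=1/s$. At $\epsilon=0$, the equation for $\xi$ is
$$\xi_+=U\xi+N_2w+w\xi.$$
So the coefficient of $s^{m-1}$ in $\eta_m$ is $\prod_{l=1}^m(\rho^l-U)^{-1}N_2w^m$.

Multiply either coefficient by the left eigenvector of $U$ for $\mu$. By Assumption 2, the result has a pole at $\rho_0$. Thus $\gamma(\chi)\ne0$.

**Step 3: reduction to an algebraic curve.** Suppose that $Q\neq0$. The formulas $x_j=Hk_j+\xi_j$ and $i_j=R(k_j,x_j)+\nu(w_j)$ define an invertible formal change of variables over $K$ between $z$ and $(\omega,\xi_{-p},\dots,\xi_0)$. Write $Q=Q(\omega,\xi,B)$ in the new variables. It vanishes on the graph given by $\xi_j=\eta(k_j,w_j)$ and $B=B(\omega)$. The series defining this graph have coefficients in $K(\rho)$.

Let the coefficients of $Q$ lie in $K[t_1,\dots,t_d]$, and let $t_0$ be a nonzero coefficient. By the Nullstellensatz, there is a $K(\rho)$-algebra homomorphism
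$$K(\rho)[t_1,\dots,t_d,1/t_0]\longrightarrow L,$$
where $L$ is a finite extension of $K(\rho)$. Apply it to the coefficients of $Q$. The result is nonzero and still vanishes on the graph, because each coefficient of the composed series is a finite polynomial expression.

The field $L$ is the function field of a smooth projective curve over $K$. The coefficients of the new $Q$ are polynomials over $K$ in finitely many elements of $L$. They are therefore all regular outside one finite set of points of the curve. This is the only place where the finitary hypothesis is used.

Taylor expansion around the graph shows that some partial derivative of $Q$ in $(\xi,B)$ does not vanish on it. Replacing $Q$ by a suitable derivative, we may assume that $Q$ vanishes on the graph but its gradient in $(\xi,B)$ does not.

Let $P_j=\partial_{\xi_j}Q$ and $P_B=\partial_BQ$, evaluated on the graph. These are row vectors of power series in $\omega$ over $L$. Put
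$$r=\min\{\operatorname{ord}P_{-p},\dots,\operatorname{ord}P_0,\ \operatorname{ord}P_B-1\}.$$
Let $P_j^\circ$ be the homogeneous part of $P_j$ of degree $r$, taken to be zero if $r=-1$. Let $P_B^\circ$ be the part of $P_B$ of degree $r+1$. These polynomials are not all zero.

**Step 4: taking residues.** Fix $\mu$ and $v$, and a prime $m>r+2$. Let $\xi^<$ and $B^<$ be the series obtained when $\eta$ is replaced throughout by $\eta_1+\dots+\eta_{m-1}$. Let $s_j$ be the linear part of $(k_j,w_j)$ as a function of $\omega$, with $w_1=\rho w_0$. Since $\partial_k\eta(0)=0$,
$$\xi_j-\xi_j^<=\eta_m(s_j)+O(|\omega|^{m+1}),\qquad B-B^<=(\partial_w\eta_m)(s_1)+O(|\omega|^{m}).$$
Expand $Q(\omega,\xi^<,B^<)$ around the graph. Terms quadratic in these differences have order at least $2m-2>m+r$. The part of degree $m+r$ is therefore given by
$$-\big[Q(\omega,\xi^<,B^<)\big]_{m+r}=\sum_{j=-p}^0P_j^\circ\,\eta_m(s_j)+P_B^\circ\,(\partial_w\eta_m)(s_1).\tag{7}$$

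Take a point $\mathfrak p$ of the curve above a good root $\rho_0$, at which the coefficients of $Q$, $P_j^\circ$ and $P_B^\circ$ are regular. By Step 1, there are at least $m-C$ such points, with $C$ independent of $m$.

The left side of (7) is regular at $\mathfrak p$. Multiply (7) by $\rho-\rho_0$ and evaluate at $\mathfrak p$. By (6) and Step 2,
$$\sum_{j=-p}^0(P_j^\circ v)\,w_j^m+\frac{m\mu}{\rho_0}\,(P_B^\circ v)\,w_0^{m-1}=0\quad\text{at }\mathfrak p.$$
The total degree $m+r$ is less than $2m-1$, so terms attached to different dates share no monomial. Hence the polynomials
$$P_j^\circ v\quad(j<0),\qquad\qquad \rho\,w_0P_0^\circ v+m\mu\,P_B^\circ v\tag{8}$$
vanish at $\mathfrak p$.

Each coefficient in (8) has the form $f_1+mf_2$, with $f_1,f_2$ in a fixed finite subset of $L$. A nonzero function on the curve has as many zeros as poles, counted with multiplicity. The number of poles of $f_1+mf_2$ is bounded independently of $m$. So the polynomials (8) vanish identically for all large primes $m$.

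Using two such primes gives $P_B^\circ v=0$ and $P_j^\circ v=0$ for every $j$. The eigenvectors $v$ form a basis, so all the $P_j^\circ$ and $P_B^\circ$ vanish. This contradicts Step 3. ∎

## Appendix C. Proof of Theorem 1

If $G=\ell F$, then (3) follows from (1) and the independence of $u_t$ from the policy innovations. We prove the converse using two standard facts.

* The ring of functions holomorphic near a compact polydisc is Noetherian (Frisch, 1967). The common zero set of any family of such functions is thus defined by finitely many of them.
* If a point lies in the closure of a semianalytic set, there is a real analytic arc that starts at the point and lies in the set for all small positive values of its parameter (curve selection; Łojasiewicz, 1965).

**Step 1: the moment function.** Take $e=(e_{-p},\dots,e_0)$ in a small ball. Start from the equilibrium values of $(k_{-p},w_{-p-1})$ and set
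$$w_j=\rho w_{j-1}+e_j\quad(-p\le j\le0),\qquad w_1=\rho w_0+\sigma\varepsilon_1,\qquad x_j=h_j(k_j,w_j).$$
Define $\Phi_G(e;\sigma,\tau)=\mathbb E\,G(z_0,x_1)$. By Lemma 1, this function is analytic in $(e,\sigma,\tau)$.

By independence, the left side of (3) at $t=0$ equals $\Phi_G(\sigma\varepsilon_{-p},\dots,\sigma\varepsilon_0;\sigma,\tau)$. The innovations have a density. So, for $\sigma>0$, condition (3) is equivalent to $\Phi_G(\cdot\,;\sigma,\tau)\equiv0$.

At $\sigma=\tau=0$ we have $z_0=z(\omega)$, where $\omega$ is an invertible linear function of $e$. Put $\varphi=F(z_0,x_1)$. By Lemma 1(b), $\mathbb E_0\varphi=\tau u_0$. Moreover, $h_1$ is within $O(\tau)$ of a nonrandom function, and $(k_1,w_0)$ is known at date $0$. Expanding $x_1$ in $\sigma\varepsilon_1$, we get, as $\sigma\to0$ and $\tau/\sigma\to0$,
$$z_0=z(\omega)+o(1),\qquad\varphi=\sigma\big(V\varepsilon_1+o(1)\big),\qquad V=F_+\big(z,f(z)\big)B,\tag{9}$$
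uniformly in the shocks. Here $V$ is evaluated at $z=z(\omega)$ and $B=B(\omega)$.

Write $G=a^*(z)-b^*(x_+)$. Near the origin, put $\Psi=b^*\circ b^{-1}$ and $D=a^*-\Psi\circ a$. Then
$$G=D(z)+\Psi\big(a(z)\big)-\Psi\big(a(z)-F(z,x_+)\big).\tag{10}$$
Call $G$ *structural* if $D\equiv0$ and $\Psi''\equiv0$. By (10) and analytic continuation, this is equivalent to $G=\ell F$ on $\mathcal D$.

**Step 2: parametric classes.** Suppose that the conclusion fails for every $\delta$. By compactness, there are points $(\sigma,r,\vartheta)$ converging to some $(0,0,\vartheta^*)$ such that
$$\sigma>0,\qquad r>0,\qquad\Phi_{G_\vartheta}(\cdot\,;\sigma,r\sigma)\equiv0,\qquad G_\vartheta\text{ is not structural}.$$
The identity $\Phi\equiv0$ and the property of being structural are each expressed by the vanishing of a family of Taylor coefficients. These coefficients are holomorphic in $(\sigma,r,\vartheta)$ on a common neighborhood of the limit point. The four conditions therefore define a semianalytic set near that point.

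Curve selection gives an analytic arc $(\sigma,r,\vartheta)(\zeta)$ that lies in this set for small $\zeta>0$ and starts at $(0,0,\vartheta^*)$. Along the arc,
$$\sigma=\sigma_0\zeta^\kappa(1+o(1)),\qquad\tau=r\sigma=o(\sigma),$$
where $\sigma_0>0$ and $\kappa\geq1$ is an integer. Expand
$$D=\zeta^{j_1}\big(D^\circ+O(\zeta)\big),\qquad\Psi''=\zeta^{j_2}\big(S^\circ+O(\zeta)\big),$$
with nonzero leading coefficients. If a function vanishes identically along the arc, we set its order to infinity and omit its terms below. At least one order is finite, because $G_\vartheta$ is not structural.

The series $D^\circ$ and $S^\circ$ are $K$-finitary. Their coefficients are polynomials over $K$ in the Taylor coefficients of $G$ at $(0,\vartheta^*)$ and in finitely many Taylor coefficients of the arc.

Fix a small $e$, and expand (10) to second order in $\varphi$. The linear term has expectation
$$\mathbb E\big[\Psi'(a(z_0))\varphi\big]=\tau\,\mathbb E\big[\Psi'(a(z_0))u_0\big]=O(\tau^2\zeta^{j_2}).$$
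The last equality holds because $z_0$ is within $O(\tau)$ of its value at $\tau=0$, which is independent of $u_0$, and $\mathbb Eu_0=0$. The third-order remainder is $O(\sigma^3\zeta^{j_2})$. Using (9), we obtain
$$0=\zeta^{j_1}\big(D^\circ(z)+o(1)\big)-\tfrac12\sigma_0^2\,\zeta^{j_2+2\kappa}\big(S^\circ(a(z))[V,V]+o(1)\big).$$

Divide by the lower power of $\zeta$ and let $\zeta\to0$. For constants $(c_1,c_2)\ne(0,0)$ that do not depend on $e$, the function
$$Q(z,B)=c_1D^\circ(z)-c_2\,S^\circ(a(z))\big[F_+(z,f(z))B,\ F_+(z,f(z))B\big]$$
vanishes at $(z(\omega),B(\omega))$ for all small $\omega$. Its coefficients are $K$-finitary. It is nonzero, because $a$ is a submersion at the origin and $F_+$ is invertible. This contradicts Lemma 2.

**Step 3: dictionary classes.** Let $\mathcal V$ be the span of finitely many dictionary functions, and let $\mathcal S\subset\mathcal V$ be the structural subspace. Put
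$$\mathcal K(\sigma,\tau)=\{G\in\mathcal V:\Phi_G(\cdot\,;\sigma,\tau)\equiv0\}.$$
We always have $\mathcal S\subset\mathcal K(\sigma,\tau)$.

The space $\mathcal K(\sigma,\tau)$ is the kernel of the Gram matrix of the moment functions of a basis of $\mathcal V$, taken in $L^2$ of a small ball in $e$. This matrix is analytic on $(0,\delta_0)^2$. Hence $\dim\mathcal K$ equals its minimum outside a Lebesgue null set.

Step 2, applied to the unit sphere of $\mathcal V$, shows that this minimum is $\dim\mathcal S$. So $\mathcal K=\mathcal S$ almost everywhere. There are countably many spaces $\mathcal V$, and the theorem follows. ∎

## Appendix D. Proof of Corollary 2

Put $W=\mathbb E\widehat W$. The kernel of $W$ decreases with $m_0$, so it eventually stabilizes. Polynomials are dense in $L^2$ of the bounded vector $(\varepsilon_t,\dots,\varepsilon_{t-p})$. The limiting kernel therefore consists of the coefficient vectors satisfying (3), and equals $\mathcal N$ by Theorem 1.

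By ergodicity, $\widehat W\to W$ almost surely. So all but the $n$ smallest singular values of $\widehat W$ are eventually bounded away from zero.

Let $\vartheta\in\mathcal N$ represent $\ell F$, and write $F_t=F(z_t,x_{t+1})$. Then
$$\widehat W\vartheta=\frac1T\sum_tZ_t\,\ell(F_t-\mathbb E_tF_t)+\frac\tau T\sum_tZ_t\,\ell u_t .$$
The first sum consists of bounded martingale differences. By independence, the terms of the second have mean zero and summable autocovariances. Thus $\widehat W\vartheta=O_p(T^{-1/2})$.

The lower bound on the remaining singular values shows that $\vartheta$ is within $O_p(T^{-1/2})$ of the estimated space. Apply this to a basis of $\mathcal N$. Both spaces have dimension $n$, so the result follows. ∎

## Appendix E. Proof of Theorem 2

Write $s=(k,w)$, and let $\mathcal B$ be the support of $u_t$. Using Lemma 1(d), let $\Phi^u_G(s;\sigma,\tau)$ be the expectation of $G(z_0,x_1)$ given $(k_0,w_0)=s$ and $u_0=u$. It is analytic in all its arguments.

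**Step 1: relations at a fixed private shock.** Fix a vertex $\bar u$ of $\mathcal B$. We claim that, for admissible shock sizes, if $G\in\mathcal C$ and $\Phi^{\bar u}_G$ equals a constant $g$ for all small $s$, then near the origin
$$G-g=A(z)\,(F-\tau\bar u)\tag{11}$$
for an analytic row vector $A(z)$.

We absorb $g$ into $G$. For a dictionary class we adjoin the constant function. For a parametric class $g$ is bounded, so we adjoin it as one more parameter.

Since $F_+$ is invertible, $(z,F)$ are coordinates near the origin. We can therefore expand
$$G=\sum_\alpha G_\alpha(z)(F-\tau\bar u)^\alpha.$$
The claim is that $G_\alpha\equiv0$ for all $|\alpha|\neq1$.

Suppose that it fails for a parametric class. As in Appendix C, curve selection gives an arc of counterexamples with $\sigma=\sigma_0\zeta^\kappa(1+o(1))$ and $\tau=o(\sigma)$. Along the arc, write $G_\alpha=\sum_j\zeta^jG_{\alpha,j}$. Each $G_{\alpha,j}$ is $K$-finitary. Let $j^*$ be the least value of $j+\kappa|\alpha|$ over the nonzero $G_{\alpha,j}$ with $|\alpha|\ne1$.

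Under the present conditioning, $z_0$ is nonrandom and $F(z_0,x_1)-\tau\bar u$ has mean zero. So the terms with $|\alpha|=1$ contribute nothing to $\Phi^{\bar u}_G$. Also, $F(z_0,x_1)-\tau\bar u=\sigma(V\varepsilon_1+o(1))$, as in (9). The joint series in $\zeta$ and $F-\tau\bar u$ converges absolutely. Hence the limit of $\zeta^{-j^*}\Phi^{\bar u}_G$ is
$$Q(z,B)=\sum_{\substack{j+\kappa|\alpha|=j^*\\|\alpha|\ne1}}\sigma_0^{|\alpha|}\;\mathbb E\big[\varepsilon_1^{|\alpha|}\big]\;G_{\alpha,j}(z)\,\big(F_+(z,f(z))B\big)^\alpha ,$$
evaluated at $x=h(s)$ and $B=\partial_wh(k_1,\rho w)$.

This limit vanishes for all small $s$, and in particular along the paths of Lemma 2. But $Q\neq0$, because the moments are nonzero, $F_+$ is invertible, and each $\alpha$ occurs at most once. This contradiction proves the claim for parametric classes.

For a dictionary class we argue as in Step 3 of Appendix C. The subspace $\mathcal S(\tau)\subset\mathcal V$ of functions of the form $A(z)(F-\tau\bar u)$ now depends on $\tau$. In the coordinates $(z,F)$, it is defined by two conditions: $G$ is affine in $F$, and $G$ vanishes at $F=\tau\bar u$. It is therefore also the kernel of an analytic Gram matrix.

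Both $\dim\mathcal S(\tau)$ and $\dim\mathcal K(\sigma,\tau)$ equal their minima almost everywhere. The spaces are nested, and by the parametric case they coincide on an open set. Hence they coincide almost everywhere.

There are finitely many vertices, so for admissible shock sizes the claim holds at all of them.

**Step 2: vertices correspond to vertices.** The use of corners of the support is borrowed from bounded component analysis (Cruces, 2010).

In the rival economy, $x_{t+1}=h^*(k_{t+1},\rho w_t+\sigma\varepsilon_{t+1},u_{t+1}^*)$. It follows that
$$u_t^*=\mathbb E\big[F^*(z_t,x_{t+1})\mid z_t,w_t\big].$$
In the true economy, the same conditional expectation equals $T_{s_t}(u_t)$, where $T_s(u)=\Phi^u_{F^*}(s;\sigma,\tau)$. The two economies have the same law of observables. So $(s_t,x_t,T_{s_t}(u_t))$ in the true economy has the law of $(s_t,x_t,u_t^*)$ in the rival.

Let $\mathcal B^*$ be the support of $u_t^*$, and recall that $u^*_t$ is independent of $s_t$. By continuity, for almost every $s$ under the law of $s_t$,
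$$T_s(\mathcal B)=\mathcal B^*,\qquad h^*(s,T_s(u))=\hat h(s,\tau u)\quad\text{for all }u\in\mathcal B.$$
Differentiating in $u$ and using Lemma 1(d) shows that the derivative of $T_s$ is invertible on $\mathcal B$. In particular, $\mathcal B^*$ has nonempty interior and $2^n$ vertices.

A point of $\mathcal B$ that is not a vertex is the midpoint of a segment in $\mathcal B$. The image of this segment is a curve in $\mathcal B^*$ with nonzero velocity, so its midpoint cannot be a vertex of $\mathcal B^*$. Every preimage of a vertex is therefore a vertex. By counting, $T_s$ is a bijection between the two sets of vertices.

There are finitely many such bijections, and $s_t$ has a density. So one bijection $\bar u\mapsto\bar u^*$ occurs on a set of $s$ of positive Lebesgue measure. By analyticity, $T_s(\bar u)=\bar u^*$ for all small $s$.

**Step 3: conclusion.** By (11), for each vertex $\bar u$ there is a matrix $A_{\bar u}(z)$ with
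$$F^*=\bar u^*+A_{\bar u}(z)\,(F-\tau\bar u).$$
Differentiating in $x_+$ gives $A_{\bar u}=F_+^*F_+^{-1}$, so this matrix is the same function $A(z)$ for all vertices. Subtracting the identities at two vertices gives
$$\tau A(z)(\bar u_1-\bar u_2)=\bar u_1^*-\bar u_2^*.$$
The differences of vertices span $\mathbb R^n$ for both boxes. Hence $A$ is constant and invertible.

It follows that $F^*=AF+d$ for a constant vector $d$, and that $T_s(u)=\tau Au+d$. Both shocks have mean zero, so $d=0$, and $u_t^*$ has the law of $\tau Au_t$. The identity $F^*=AF$ extends to $\mathcal D$ by analytic continuation.

Finally, $\tau A$ maps one box onto another, so it maps edge directions to edge directions. It is therefore the product of a permutation matrix and an invertible diagonal matrix. ∎
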